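# Completeness of algebro-geometric solutions to the lattice potential modified Kadomtsev–Petviashvili equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A converse to the algebro-geometric construction is proved for the lattice potential modified Kadomtsev–Petviashvili (lpmKP) equation. We consider solutions whose exponentiated differences are rational functions on a connected commutative algebraic group, evaluated along three translations. Every such solution that is nondegenerate and nonresonant is shown to be, on the whole lattice, a quotient of two determinants built from Riemann theta functions. No tau function, polarization or bound on pole orders is assumed. On a semiabelian variety with very general translations the nonresonance condition is automatic. For solutions rational in exponentials or in the lattice variables, the spectral curve has genus zero and the determinants are Casoratians.

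## 1 Introduction

Three-dimensional lattice equations of KP type occupy a central place among discrete integrable systems. One of the five consistent octahedron equations [1] is the lpmKP equation of Nijhoff, Capel and Wiersma [13],

$$
\beta_1^2\big(e^{\overline W-\overline{\widetilde W}}-e^{\widehat W-\widehat{\widetilde W}}\big)
+\beta_2^2\big(e^{\widehat W-\widehat{\overline W}}-e^{\widetilde W-\widetilde{\overline W}}\big)
+\beta_3^2\big(e^{\widetilde W-\widetilde{\widehat W}}-e^{\overline W-\overline{\widehat W}}\big)=0. \tag{1.1}
$$

Here $W$ is a complex function of $m\in\mathbb Z^3$ and the $\beta_i$ are nonzero. Tilde, bar and hat denote shifts by the unit vectors $e_1,e_2,e_3$. We put $Z^{(i)}(m)=e^{W(m+e_i)-W(m)}$ and call $|m|=m_1+m_2+m_3$ the *level* of $m$.

Xu, Cao and Zhang [16] used the Kaup–Newell spectral problem to construct solutions of (1.1) on the first octant, with $e^W$ essentially a quotient of two hyperelliptic theta functions. Further solutions come from the fact that (1.1) is an eigenfunction equation of lattice KP (see e.g. [15]). Thus the Baker–Akhiezer functions of Krichever [7] and of Krichever, Wiegmann and Zabrodin [10] give solutions on arbitrary curves, together with soliton and rational limits. Solitons on an elliptic background are treated in [17, 14].

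In all these families the $Z^{(i)}$ are rational functions on a commutative algebraic group: a Jacobian, a torus, a vector space, or an extension of these. The question studied here is whether such groups carry any other solutions.

The earlier converse results for the fully discrete equations start from a holomorphic tau function on an abelian variety.

- In [10] the tau function is an elliptic polynomial.
- In Krichever's proof of the trisecant conjecture [8] it is the theta function of an indecomposable principal polarization.
- Krichever and Shiota [9, Theorem 1.2] allow other polarizations. They require the tau divisor to be reduced and irreducible, and the tau function to be quasi-periodic in a discrete variable with a large prime period. They leave a statement without this periodicity as a conjecture.

We assume no tau function and admit every connected commutative algebraic group $G$ over $\mathbb C$. Fix $U_1,U_2,U_3\in G$ and write $m\cdot U=\sum m_iU_i$. A solution $W$ is *rational on $G$* if

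$$
Z^{(i)}(m)=Z_i(m\cdot U),\qquad m\in\mathbb Z^3,\quad i=1,2,3, \tag{1.2}
$$

where the $Z_i$ are rational functions on $G$, regular at all points $m\cdot U$. An initial phase can be absorbed in the $Z_i$. The solution is *nondegenerate* if the three numbers $\beta_i^2e^{W(m-e_i)}$ are distinct for every $m$.

Let $\Delta\subset G$ be the union of the zero and polar divisors of

$$
p_i(z)=\frac{\beta_i^2}{Z_i(z-U_i)},\qquad q_{ij}=p_i-p_j\quad(i\ne j). \tag{1.3}
$$

The solution is *nonresonant* if the following two conditions hold.

- **(N1)** Either $\{n\cdot U:|n|=0\}$ is Zariski dense in $G$ (the *dense case*), or $G=\mathbb C^3$ and $U_i=e_i$ (the *rational case*).
- **(N2)** No irreducible component of $\Delta$ is invariant under translation by $n\cdot U$, where $n\neq0$ has level zero or lies on a coordinate axis.

Both conditions hold for *arbitrary* $Z_i$ if every $n\cdot U$ with $n\ne0$ generates a Zariski dense subgroup. A nontrivial semiabelian variety has only countably many closed subgroups. For such $G$ the conditions therefore hold whenever $(U_1,U_2,U_3)$ lies outside a countable union of proper subvarieties of $G^3$.

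Our main result, Theorem 4.1, says that **every nondegenerate nonresonant solution that is rational on $G$ is algebro-geometric**. On all of $\mathbb Z^3$ it is given by the determinant formula (2.6), built from theta functions of a compact Riemann surface. The solution of [16] is the hyperelliptic case with determinants of size one. The theorem does not contain those of [8, 9, 10], which need fewer assumptions on the translations.

The proof has three steps. We construct a formal Baker–Akhiezer function, bound its poles uniformly, and obtain a commutative ring from a dimension count. This plan is Krichever's [8, 9], and the passage from ring to curve follows [5, 12]. The new ingredients are in the first two steps, where identities on a tau divisor are replaced by the free action of a lattice plane on the poles. A related use of orbits of poles appears in the structure theory of rational Wilf–Zeilberger pairs [2].

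Section 2 presents the Lax triad and the solutions defined by spectral data. Section 3 constructs the formal Baker–Akhiezer function, and Section 4 recovers the spectral data from it. Section 5 treats two classes of examples, and Section 6 lists open problems. Appendix A provides a compactification of $G$, and Appendix B gives the theta function formulae.

## 2 The lpmKP equation arising from spectral data

It is convenient to reverse the lattice. Let $S_i$ be the shift $n\mapsto n+e_i$, and put

$$
u(n)=\beta_1^{2n_1}\beta_2^{2n_2}\beta_3^{2n_3}e^{W(-n)},\qquad p_i=\frac{S_iu}{u},\qquad q_{ij}=p_i-p_j. \tag{2.1}
$$

Under (1.2), $p_i(n)$ and $q_{ij}(n)$ are the values of the functions (1.3) at $z=-n\cdot U$. By definition,

$$
p_i\,S_ip_j=p_j\,S_jp_i. \tag{2.2}
$$

Equation (1.1) at $m=-n-e_1-e_2-e_3$ reads

$$
S_1q_{23}+S_2q_{31}+S_3q_{12}=0. \tag{2.3}
$$

Nondegeneracy means that $q_{ij}(n)\ne0$ for $i\ne j$. The function $u$ solves the Lax triad

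$$
\psi_{n+e_i}-\psi_{n+e_j}=q_{ij}(n)\,\psi_n. \tag{2.4}
$$

**Lemma 2.1.** *For a nondegenerate solution, the ratios $S_1q_{23}/q_{23}$, $S_2q_{31}/q_{31}$ and $S_3q_{12}/q_{12}$ have a common value $\mu$.*

*Proof.* The vector $(S_1q_{23},S_2q_{31},S_3q_{12})$ is orthogonal to $(1,1,1)$ by (2.3), and to $(p_1,p_2,p_3)$ by (2.2). It is therefore proportional to $(q_{23},q_{31},q_{12})$. ∎

We order $\mathbb Z^3$ componentwise.

**Lemma 2.2.** *Let formal series $\psi_n=t^{-|n|}(1+O(t))$ satisfy (2.4), with all $q_{ij}(n)$ in a subfield $k$ of their field of coefficients. Let $V_n$ be the $k$-span of the $\psi_{n'}$ with $n'\ge n$.*

*(a) For any sites $n^j\geq n$ with $|n^j|=|n|+j$, $j\ge0$, the $\psi_{n^j}$ form a basis of $V_n$. In particular, $V_n=k\psi_n\oplus V_{n+e_i}$.*

*(b) For every $k$-valued solution $u_n$ of (2.4), there is a linear functional on $\bigcup V_n$ with $\psi_n\mapsto u_n$.*

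*Proof.* Any two sites $\ge n$ of the same level are joined by steps $n'+e_i\to n'+e_j$ with $n'\ge n$. By (2.4) and induction on the level, the $\psi_{n^j}$ span $V_n$. They are independent because their orders differ. The expansion of $\psi_{n'}$ in this basis uses only (2.4), so it also holds for $u_{n'}$. This gives (b). ∎

Next we describe the solutions that appear in the classification. *Spectral data* consist of:

- a compact Riemann surface $\mathcal R$ of genus $g\ge 0$, with distinct points $P_0,\dots,P_3$ and a local parameter $t$ at $P_0$;
- an integer $N\ge0$ and an effective divisor $\mathcal D$ of degree $g+N$, disjoint from the $P_i$;
- *point functionals* $\lambda_0,\dots,\lambda_N$, that is, finite linear combinations of Laurent coefficients at points of $\mathcal R\setminus\{P_0,\dots,P_3\}$.

Let

$$
L_n=H^0\Big(\mathcal R,\mathcal O\big(\mathcal D+|n|P_0-\textstyle\sum_i n_iP_i\big)\Big), \tag{2.5}
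$$

and let $\ell_n$ take the coefficient of $t^{-|n|}$ at $P_0$. The data are *regular* if two conditions hold for every $n$. First, $(\ell_n,\lambda_1,\dots,\lambda_N):L_n\to\mathbb C^{N+1}$ is bijective. Second, the preimage $\varphi_n$ of $(1,0,\dots,0)$ satisfies $\lambda_0(\varphi_n)\ne0$.

The following direct statement is the classical Baker–Akhiezer construction (cf. [6, 7, 10]).

**Proposition 2.1.** *For regular data, $u(n)=\lambda_0(\varphi_n)$ defines a solution of (1.1) on $\mathbb Z^3$. If $\Phi_{n,0},\dots,\Phi_{n,N}$ is a basis of $L_n$, then*

$$
e^{W(m)}=\beta_1^{2m_1}\beta_2^{2m_2}\beta_3^{2m_3}\;
\frac{\det\big(\lambda_k(\Phi_{-m,j})\big)_{k,j=0}^N}{\det\big(\lambda^*_k(\Phi_{-m,j})\big)_{k,j=0}^N}, \tag{2.6}
$$

*where $\lambda_0^*=\ell_{-m}$ and $\lambda_k^*=\lambda_k$ for $k\geq1$.*

*Proof.* Write $\varphi_n=t^{-|n|}(1+w(n)t+\cdots)$. The difference $\varphi_{n+e_i}-\varphi_{n+e_j}$ lies in $L_n$ and is annihilated by $\lambda_1,\dots,\lambda_N$. Hence it equals $(S_iw-S_jw)\varphi_n$. Applying $\lambda_0$ gives $q_{ij}=S_iw-S_jw$, which implies (2.3). Formula (2.6) is Cramer's rule. ∎

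A basis in terms of theta functions is given in (B.1).

## 3 Formal Baker–Akhiezer function

Throughout this section and the next, $W$ is a nondegenerate nonresonant solution that is rational on $G$.

Let $K=\mathbb C(G)$, $(S^nf)(z)=f(z-n\cdot U)$ and $\Lambda=\{n:|n|=0\}$. The points $n\cdot U$ are Zariski dense, so (2.2), (2.3) and Lemma 2.1 hold in $K$. Define $u_n\in K^*$ by $u_0=1$ and $u_{n+e_i}=u_nS^np_i$. Then $u_{n+n'}=u_nS^nu_{n'}$, and $u_n$ solves (2.4) with coefficients $S^nq_{ij}$.

A *singular divisor* is a lattice translate of a component of $\Delta$. By (N2), $\Lambda$ acts freely on the set of singular divisors. By nondegeneracy, none of them contains $0\in G$.

A *cocycle* of $\Lambda$ is a family $(h_n)_{n\in\Lambda}$ with $h_{n+n'}=h_n+S^nh_{n'}$.

**Lemma 3.1.** *A cocycle with values in a free module over $\mathbb Z[\Lambda]$ or $\mathbb C[\Lambda]$ has the form $h_n=(S^n-1)\sigma$.*

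*Proof.* For a basis $a,b$ of $\Lambda$ we have $(S^b-1)h_a=(S^a-1)h_b$. The elements $S^a-1$ and $S^b-1$ are coprime in a unique factorization domain. Hence $h_a=(S^a-1)\sigma$ and $h_b=(S^b-1)\sigma$ for some $\sigma$. ∎

Let $\pi:G\to A$ be the maximal abelian quotient. We identify divisors on $G$ with their closures in the following compactification, which is constructed in Appendix A.

**Lemma 3.2.** *There is a smooth projective $G$-variety $X$, containing $G$ as an open orbit, with the following properties.*

*(a) All zeros and poles of $p_i$ and $q_{ij}$ on $X$ lie in $\Delta$. Moreover, $\operatorname{div}u_n=(S^n-1)B$, where $B$ is a finite integer combination of singular divisors.*

*(b) In the dense case, no $G$-orbit in $X$ is contained in a singular divisor. In the rational case, $X=\mathbb P^3$ and each $q_{ij}$ is constant on the plane at infinity.*

*(c) The map $\pi$ extends to $X$ with connected fibres, and $H^1(X,\mathcal O)=\pi^*H^1(A,\mathcal O)$.*

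Let $K_\Delta\subset K$ be the ring of functions whose poles on $X$ are all singular divisors. A function has finitely many polar components, and $\Lambda$ acts freely. Therefore

$$
f\in K_\Delta\ \text{ and }\ S^nf=f\ \text{ for some } 0\ne n\in\Lambda\quad\Longrightarrow\quad f\in\mathbb C. \tag{3.1}
$$

Let $\widetilde X=X\times_A\operatorname{Lie}A$, a covering of $X$ with group $\Gamma=\pi_1(A)$. Lift the $S_i$ to $\widetilde X$ by choosing lifts of the $\pi(U_i)$. These lifts commute with each other and with $\Gamma$.

Call a meromorphic function $\eta$ on $\widetilde X$ *additive* if $\gamma^*\eta-\eta$ is constant for all $\gamma\in\Gamma$, and its poles lie over finitely many singular divisors. Then $(S^n-1)\eta\in K_\Delta$ for all $n\in\mathbb Z^3$.

**Lemma 3.3.** *Let $h_n\in K_\Delta$ be a cocycle of $\Lambda$. In the rational case, assume that each $h_n$ is constant on the plane at infinity. Then there is an additive function $\eta$ such that $(S^n-1)\eta-h_n$ is constant for every $n\in\Lambda$.*

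*Proof.* The space of principal parts $\bigoplus_EK/\mathcal O_{X,E}$, where $E$ runs over the singular divisors, is a free $\mathbb C[\Lambda]$-module. By Lemma 3.1, the principal part of $h_n$ is $(S^n-1)\sigma$ for some $\sigma$ of finite support. Thus $-h_n$ has principal part $\sigma$ on the open set $X_n=X\setminus\operatorname{supp}S^n\sigma$.

Consider the dense case. The $\Lambda$-orbit of a point is dense in its $G$-orbit. That orbit is irreducible, so by Lemma 3.2(b) it is not contained in $\operatorname{supp}\sigma$. Hence the $X_n$ cover $X$, and the functions $-h_n$ form an additive Cousin datum.

By Lemma 3.2(c), the class of this datum in $H^1(X,\mathcal O)$ comes from $H^1(A,\mathbb C)=\operatorname{Hom}(\Gamma,\mathbb C)$. This means that some additive function $\eta$ has principal part $\sigma$. Then $(S^n-1)\eta-h_n$ is a function on $X$ without poles, so it is constant.

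Now consider the rational case. After subtracting a constant cocycle we may assume $\deg h_n\le-1$. The $\Lambda$-orbit of a point of $\mathbb C^3$ is dense in a plane $z_1+z_2+z_3=\text{const}$, and such a plane is not a singular divisor. So the $X_n$ cover $\mathbb C^3$, and some $\eta\in K$ has principal part $\sigma$ there.

The cocycle $h_n-(S^n-1)\eta$ is polynomial. Summation in two variables shows that it is the coboundary of a polynomial. We may therefore assume $(S^n-1)\eta=h_n$.

If $d=\deg\eta\geq1$, the leading homogeneous part of $\eta$ is annihilated by the derivatives along $\Lambda$. It is thus a multiple of $(z_1+z_2+z_3)^d$ and can be subtracted. Repeating this gives $\deg\eta\le0$, that is, $\eta\in K_\Delta$. ∎

**Proposition 3.1.** *There are additive functions $\eta_s$ and constants $c_{is}$ such that, with*

$$
\xi=\exp\sum_{s\ge1}\eta_st^s,\qquad Y_i=t^{-1}\exp\Big(\sum_{s\ge1}c_{is}t^s\Big)S_i,
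$$

*we have*

$$
(Y_i-Y_j)\,\xi=q_{ij}\,\xi. \tag{3.2}
$$

*Proof.* Put

$$
r_i=\frac{tY_i\xi}{\xi}=\exp\sum_{s\geq1}\big((S_i-1)\eta_s+c_{is}\big)t^s\in1+tK_\Delta[[t]].
$$

We need $r_i-r_j=tq_{ij}$. The identity $r_iS_ir_j=r_jS_jr_i$ holds for every choice of the $\eta_s$ and $c_{is}$.

Suppose that the terms of order less than $s$ have been chosen, that the others are zero, and that

$$
r_i-r_j\equiv tq_{ij}+t^sh_{ij}\pmod{t^{s+1}},\qquad h_{ij}\in K_\Delta.
$$

For $s=1$ this holds with $h_{ij}=-q_{ij}$. In general $h_{ji}=-h_{ij}$ and $h_{12}+h_{23}+h_{31}=0$. Summing over cyclic permutations and using Lemma 2.1, we get

$$
0=\sum_{\rm cyc}r_3S_3(r_1-r_2)\equiv t\mu\sum_{\rm cyc}r_3q_{12}+t^s\sum_{\rm cyc}S_3h_{12}\pmod{t^{s+1}}.
$$

The first sum on the right satisfies

$$
\sum_{\rm cyc}r_3q_{12}=(r_1-r_3)q_{23}+(r_2-r_3)q_{31}\equiv t(q_{13}q_{23}+q_{23}q_{31})=0\pmod{t^s}.
$$

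Hence $\sum_{\rm cyc}S_3h_{12}=0$, or equivalently $(S_2-S_3)h_{13}=(S_1-S_3)h_{23}$. This says that $h_{e_i-e_3}=S_3^{-1}h_{i3}$, $i=1,2$, extends to a cocycle of $\Lambda$.

In the rational case, translations fix the plane at infinity pointwise. So the coefficients of the $r_i$ are constant on that plane, and by Lemma 3.2(b) the same is true of the $h_{ij}$.

Let $\eta$ be given by Lemma 3.3. Set $\eta_s=-\eta$, $c_{3s}=0$ and $c_{is}=(S_i-S_3)\eta-h_{i3}$ for $i=1,2$. This removes the error at order $t^s$ and completes the induction. ∎

The operators $Y_i$ commute. The *formal Baker–Akhiezer function* $\psi_n=Y^n\xi$ solves (2.4) with coefficients $S^nq_{ij}$, and

$$
\psi_n/\xi\in t^{-|n|}\big(1+tK_\Delta[[t]]\big). \tag{3.3}
$$

The construction does not control how the poles grow with $s$. The next result shows that they do not grow.

**Proposition 3.2.** *There is a finite effective combination $D$ of singular divisors that bounds the poles of every coefficient of $\xi$.*

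*Proof.* The triad implies a relation that involves only one level:

$$
(S^nq_{23})\psi_{n+e_1}+(S^nq_{31})\psi_{n+e_2}+(S^nq_{12})\psi_{n+e_3}=0. \tag{3.4}
$$

Fix a singular divisor $E$, and call $n$ *bad* if $E\subset S^n\Delta$. At most one element of $\Lambda$ carries a given component of $\Delta$ to another given component. So two bad sites of the same level differ by at most $\delta$ in each coordinate, where $\delta$ is independent of $E$.

Define two sectors

$$
\Sigma_1=\{n:|n|=-1,\ n_2,n_3\ge0\},\qquad \Sigma_2=\{n:|n|=-1,\ n_1,n_3\ge0\},
$$

and the finite numbers

$$
b_k(E)=\sum_{n\in\Sigma_k}\sum_{i<j}\big|\operatorname{ord}_ES^nq_{ij}\big|,\qquad k=1,2.
$$

Solve (3.4) for its first term and iterate $l$ times, starting from $\psi_0=\xi$. This expresses $\xi$ as a sum over paths. Each term is a product of ratios of the $S^nq_{ij}$, taken at distinct sites of $\Sigma_1$, times some $\psi_{n'}$ with $n'\in\Lambda$ and $n'_1=-l$. Each product has a pole of order at most $b_1(E)$ along $E$.

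For fixed $s$, the coefficients of $\xi$ up to order $s$ have poles over only finitely many singular divisors. Since $\Lambda$ acts freely, the corresponding coefficients of all these $\psi_{n'}$ are regular along $E$ when $l$ is large. Hence every coefficient of $\xi$ has pole order at most $b_1(E)$ along $E$. The same argument gives the bound $b_2(E)$.

If both bounds are positive, both sectors contain a bad site. The one in $\Sigma_1$ then has $n_1\ge-\delta$, and $\Sigma_1$ contains only finitely many such sites. So only finitely many $E$ occur, and we can take $D=\sum_E\min(b_1(E),b_2(E))\,E$. ∎

Enlarge $D$ so that $D\ge\pm B$. Then the poles of $\psi_n$ are bounded by $S^nD$, and those of $u_n$ by $S^nD+D$.

## 4 Algebro-geometric form of the solutions

Let $V_n\subset K((t))\xi$ be the $K$-span of the $\psi_{n'}$ with $n'\ge n$. Then $Y^nV_{n'}=V_{n+n'}$, and Lemma 2.2 gives

$$
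K((t))\xi=V_0\oplus tK[[t]]\xi. \tag{4.1}
$$

Let $\lambda$ be the $K$-linear functional with $\lambda(\psi_n)=u_n$. Define

$$
\mathcal C=\{f\in\mathbb C((t)):f\xi\in V_0\}.
$$

Multiplication by $f$ commutes with the $Y_i$. So $\mathcal CV_n\subset V_n$ for all $n$, and $\mathcal C$ is a ring.

**Lemma 4.1.** *The ring $\mathcal C$ contains elements of every sufficiently large pole order. It also contains an element $f_0\ne0$ with $\lambda(f_0\psi_n)=0$ for all $n$.*

*Proof.* Let $f\in\mathbb C((t))$, and choose a site $n^j\geq0$ on each level $j\geq0$. Removing leading terms one at a time gives the decomposition (4.1) of $f\xi$:

$$
f\xi=\sum_ja_j\psi_{n^j}+\varepsilon,\qquad \varepsilon=\big(F(f)t+O(t^2)\big)\xi. \tag{4.2}
$$

By (3.3), $a_j\in K_\Delta$ and $\varepsilon/\xi\in tK_\Delta[[t]]$. The remainder $\varepsilon$ does not depend on the chosen sites. Let $c$ be the number of components of $D$, and put $D'=D+\sum_{0\le j<c}S_1^jD$.

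Fix a singular divisor $E$. On each level, at most $c$ sites have $E\subset\operatorname{supp}S^nD$. For $j\ge c$ we can therefore choose $n^j$ with $E\not\subset\operatorname{supp}S^{n^j}D$. For $j<c$ take $n^j=je_1$.

The poles of $f\xi$ are bounded by $D$, and the subtractions with $j\ge c$ do not raise the pole order along $E$. So along $E$ the poles of all $a_j$ and of $\varepsilon$ are bounded by $D'$. The same bound holds for the $u_{n^j}$. Since $E$ was arbitrary,

$$
F(f)\in H^0(X,\mathcal O(D')),\qquad\text{and}\qquad \lambda(f\xi)\in H^0(X,\mathcal O(2D'))\ \text{ if } f\in\mathcal C. \tag{4.3}
$$

Both spaces are finite-dimensional. Hence the kernel of the linear map $F$ on $\mathbb C[t^{-1}]$ contains a polynomial $f$ of every large degree.

For such an $f$, apply $Y_i-Y_j-q_{ij}$ to (4.2). This operator annihilates $f\xi$ and preserves $V_0$. So $(Y_i-Y_j-q_{ij})\varepsilon$ lies in $V_0$. It is also $O(t)$, because $\varepsilon=O(t^2)$. By (4.1) it vanishes.

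The leading coefficient of $\varepsilon$ is then $\Lambda$-invariant, hence constant by (3.1). Subtracting the corresponding multiple of $\xi$ and repeating, we get $\varepsilon=f'\xi$ with $f'\in t^2\mathbb C[[t]]$. Thus $f-f'\in\mathcal C$, which proves the first claim.

In particular $\mathcal C$ is infinite-dimensional. By (4.3) it contains some $f_0\ne0$ with $\lambda(f_0\xi)=0$. Applying $Y^n$ to (4.2) gives $\lambda(f_0\psi_n)=u_nS^n\lambda(f_0\xi)=0$. ∎

By (4.1), $\mathcal C\cap t\mathbb C[[t]]=0$. Let $f\in\mathcal C$ have pole order $d>0$. Then $\mathcal C$ is free of rank $d$ over $\mathbb C[f]$, with one generator of least pole order in each residue class modulo $d$. So the fraction field of $\mathcal C$ is the function field of a compact Riemann surface $\mathcal R$.

The $t$-adic valuation defines a point $P_0\in\mathcal R$. At this point $f$ has a pole of order $d$, so it has no other poles. Hence the normalization of $\mathcal C$ is $\widetilde{\mathcal C}=\mathcal O(\mathcal R\setminus P_0)$. The quotient $\widetilde{\mathcal C}/\mathcal C$ is finite-dimensional. Let $\mathfrak c\ne0$ be the conductor, that is, the largest ideal of $\widetilde{\mathcal C}$ contained in $\mathcal C$. Put $\widetilde V_n=\widetilde{\mathcal C}V_n$.

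**Lemma 4.2.** *There are distinct points $P_1,P_2,P_3\in\mathcal R\setminus P_0$, with maximal ideals $\mathfrak m_i\subset\widetilde{\mathcal C}$, such that:*

*(a) each $f\in\mathcal C$ acts on $V_n/V_{n+e_i}$ as multiplication by $f(P_i)$;*

*(b) $\widetilde V_{n+e_i}=\mathfrak m_i\widetilde V_n$;*

*(c) $\mathfrak c$ is prime to each $\mathfrak m_i$, so the $P_i$ are smooth points of $\operatorname{Spec}\mathcal C$.*

*Proof.* The ring $\mathcal C$ acts on the line $V_0/V_{e_i}$ by a homomorphism $\chi_i:\mathcal C\to K_\Delta$. It acts on $V_n/V_{n+e_i}$ by $S^n\chi_i$. For $j\ne i$, the natural map $V_{e_j}/V_{e_i+e_j}\to V_0/V_{e_i}$ sends $\psi_{e_j}$ to $q_{ji}\psi_0\neq0$. So $S_j\chi_i=\chi_i$ for both $j\ne i$, and by (3.1) $\chi_i$ takes values in $\mathbb C$.

The subspace $K\mathcal C\xi$ has finite codimension in $V_0$. Hence $\widetilde V_0$ is a finitely generated torsion-free module of rank one over the Dedekind ring $K\otimes\widetilde{\mathcal C}\subset K((t))$, and $\dim_K\widetilde V_0/V_0$ is finite. Applying $Y^n$ shows that $\dim_K\widetilde V_n/V_n$ is independent of $n$.

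It follows that $\widetilde V_0/\widetilde V_{e_i}$ is one-dimensional. As a module it is generated by $\psi_0$, so $\psi_0\notin\widetilde V_{e_i}$. The ring $\widetilde{\mathcal C}$ acts on this line by an extension of $\chi_i$, which takes values in $\mathbb C$ by integrality. This extension is evaluation at a point $P_i$, and (a) follows.

We have $\mathfrak m_i\widetilde V_0\subset\widetilde V_{e_i}$, and both have codimension one in $\widetilde V_0$. Applying $Y^n$ gives (b). If $P_i=P_j$ with $i\ne j$, then $\widetilde V_{e_i}$ would contain $\psi_{e_i}-\psi_{e_j}=q_{ij}\psi_0$. This is impossible, so the points are distinct.

Since $\psi_n\notin\widetilde V_{n+e_i}$, we have $V_n\cap\widetilde V_{n+e_i}=V_{n+e_i}$. By induction, $V_n\cap\widetilde V_{n'}=V_{n'}$ for $n'\ge n$. Write $\mathfrak c=\mathfrak a\,\mathfrak m_1^{k_1}\mathfrak m_2^{k_2}\mathfrak m_3^{k_3}$, with $\mathfrak a$ prime to the $\mathfrak m_i$. Then

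$$
\mathfrak a\widetilde V_0=\mathfrak c\widetilde V_{-k}\subset V_{-k}\cap\widetilde V_0=V_0.
$$

So $\mathfrak a\subset\mathcal C$, and the definition of $\mathfrak c$ forces $k=0$. ∎

We now return from the generic point of $G$ to the given solution.

**Lemma 4.3.** *The solution $W$ comes from regular spectral data on $(\mathcal R,P_0,\dots,P_3)$.*

*Proof.* Every element of $K_\Delta$ is regular at $0\in G$. By (3.3) we may put $\varphi_n=(\psi_n/\xi)(0)\in\mathbb C((t))$. These series satisfy (2.4) with the coefficients of the given solution. Let $M_n$ be the $\mathbb C$-span of the $\varphi_{n'}$ with $n'\ge n$, and let $M=\bigcup M_n$. Lemma 2.2 gives a functional $\lambda_0$ on $M$ with $\lambda_0(\varphi_n)=u(n)=u(0)\,u_n(0)$.

For $f\in\mathcal C$ we have $f\psi_n=\sum_ja_j\psi_{n+je_i}$, with $a_j\in K_\Delta$ and $a_0=f(P_i)$. Evaluation at $0$ shows three things:

- each $M_n$ is a $\mathcal C$-module;
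- $M_n/M_{n+e_i}$ has length one and is supported at $P_i$;
- $\lambda_0(f_0M)=0$.

Since $\varphi_0=1$, the module $M_n$ contains $\mathcal C$ with finite codimension whenever $n\le0$. So all $M_n$ are fractional ideals in $\mathbb C(\mathcal R)$.

Put $\widetilde M_n=\widetilde{\mathcal C}M_n$ and $\widetilde M=\bigcup\widetilde M_n$. At a smooth point of $\operatorname{Spec}\mathcal C$, the modules $M_n$ and $\widetilde M_n$ have the same localization. At a singular point, $M_n$ and $M$ have the same localization, by Lemma 4.2(c). Hence

$$
\widetilde M_{n+e_i}=\mathfrak m_i\widetilde M_n,\qquad M\cap\widetilde M_n=M_n,\qquad \mathfrak c\widetilde M\subset M. \tag{4.4}
$$

Write $\widetilde M_0=H^0(\mathcal R\setminus P_0,\mathcal O(\mathcal D))$. The divisor $\mathcal D$ is effective because $1\in M_0$. It does not contain $P_i$ because $1\notin M_{e_i}$.

Let $\lambda_1,\dots,\lambda_N$ be a basis of the functionals on $\widetilde M$ that vanish on $M$, and extend $\lambda_0$ linearly to $\widetilde M$. All these functionals vanish on $f_0\mathfrak c\widetilde M$. The quotient $\widetilde M/f_0\mathfrak c\widetilde M$ is a finite sum of jet spaces at points other than $P_0,\dots,P_3$. So the $\lambda_k$ are point functionals.

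For large $j$, the space $H^0(\mathcal R,\mathcal O(\mathcal D+jP_0))$ maps onto $\widetilde M/M$. By (4.4) and Lemma 2.2, the kernel has dimension $j+1$. The Riemann–Roch theorem gives $\deg\mathcal D=g+N$, and so $\dim L_n\ge N+1$.

Again by (4.4) and Lemma 2.2, $L_n\cap M=\mathbb C\varphi_n$. Choose a local parameter at $P_0$ of the form $t+O(t^2)$. Then $(\ell_n,\lambda_1,\dots,\lambda_N)$ is injective on $L_n$, hence bijective, and it sends $\varphi_n$ to $(1,0,\dots,0)$. Finally, $\lambda_0(\varphi_n)=u(n)\neq0$. ∎

**Theorem 4.1.** *Let $G$ be a connected commutative algebraic group over $\mathbb C$. Let $W$ be a nondegenerate solution of (1.1) that is rational on $G$ and satisfies (N1) and (N2). Then there are regular spectral data such that $W$ is given on all of $\mathbb Z^3$ by (2.6), with the theta function basis (B.1). Moreover, there is a homomorphism of algebraic groups*

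$$
\iota:G\to J(\mathcal R),\qquad \iota(U_i)=[P_i-P_0],\quad i=1,2,3. \tag{4.5}
$$

*In particular, if every $n\cdot U$ with $n\ne0$ generates a Zariski dense subgroup, these conclusions hold for every nondegenerate solution that is rational on $G$.*

*Proof.* The first claim follows from Lemma 4.3, Proposition 2.1 and Appendix B.

For the second, write the fractional ideal $\xi^{-1}\widetilde V_0$ as $H^0(\mathcal R_K\setminus P_0,\mathcal O(\mathcal D_K))$, where $\mathcal D_K$ is a divisor defined over $K$. By Lemma 4.2(b), $Y_i\widetilde V_0=\mathfrak m_i\widetilde V_0$. The function $\psi_{e_i}/\xi$ has a simple pole at $P_0$. Therefore

$$
\operatorname{div}(\psi_{e_i}/\xi)=S_i\mathcal D_K-\mathcal D_K+P_i-P_0.
$$

The class of $\mathcal D_K-(\deg\mathcal D_K)P_0$ defines a rational map $G\dashrightarrow J(\mathcal R)$. A rational map from a connected algebraic group to an abelian variety is a translate of a homomorphism [11, Ch. 8]. Call this homomorphism $\iota$. The last display then gives (4.5). ∎

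**Remark 4.1.** The part of (N2) concerning the coordinate axes is used only for the boundary $X\setminus G$. It can be omitted when $G$ is an abelian variety.

## 5 Examples: linear groups and elliptic curves

First let $G$ be linear. Then $\iota=0$, so the distinct points $P_1$ and $P_0$ are linearly equivalent, and $g=0$. Choose a coordinate $\zeta=t^{-1}+O(1)$ on $\mathcal R$ and put $a_i=\zeta(P_i)$. Let $d(\zeta)$ be the monic polynomial with zero divisor $\mathcal D$. The functions

$$
\Phi_{n,j}=d(\zeta)^{-1}(\zeta-a_1)^j\prod_i(\zeta-a_i)^{n_i},\qquad 0\le j\le N,
$$

form a basis of $L_n$, and $\ell_n(\Phi_{n,j})=\delta_{jN}$. After absorbing a sign in $\lambda_0$, Theorem 4.1 takes the following form.

**Corollary 5.1.** *Let $W$ be a nondegenerate nonresonant solution. Suppose that its $Z^{(i)}$ are rational functions of $m$, or rational functions of finitely many exponentials $\rho_{l1}^{m_1}\rho_{l2}^{m_2}\rho_{l3}^{m_3}$. Then*

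$$
e^{W(m)}=\beta_1^{2m_1}\beta_2^{2m_2}\beta_3^{2m_3}\;
\frac{\det\big(y_k(m-je_1)\big)_{0\le k\le N,\ 0\le j\le N}}{\det\big(y_k(m-je_1)\big)_{1\le k\le N,\ 0\le j<N}}.
$$

*Here each $y_k$ is a finite linear combination of values and $\zeta$-derivatives of $\prod_i(\zeta-a_i)^{-m_i}$ at points $\zeta\ne a_1,a_2,a_3$.*

In the exponential case, nonresonance is automatic if the $\rho_{li}$ are multiplicatively independent. Indeed, no nontrivial character of the torus then takes the value $1$ at any $n\cdot U$ with $n\ne0$.

The second example concerns elliptic travelling waves, with any number of poles of any orders.

**Corollary 5.2.** *Let $G$ be an elliptic curve, and let $U_1,U_2,U_3\in G$ be independent over $\mathbb Z$. A nondegenerate solution that is rational on $G$ either has constant $Z^{(i)}$, or is given by (2.6) on a curve $\mathcal R$ that covers $G$. In the second case the three classes $[P_i-P_0]$ lie in one elliptic subgroup of $J(\mathcal R)$.*

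*Proof.* Theorem 4.1 applies. If $g\ge1$, then $\iota\ne0$ by (4.5). Composing the Abel map with the dual of $\iota$ gives the covering.

If $g=0$, then $Z^{(i)}=a(m)/b(m)$, where $a,b$ are exponential polynomials and $b(0)\ne0$. These are regular functions on a commutative linear group $H$, evaluated along a homomorphism $\mathbb Z^3\to H$. The closure of the image of $\mathbb Z^3$ in $G\times H$ maps onto $G$, so it is not linear. It therefore contains $G\times\{0\}$. The identity $Z_ib=a$ holds on this closure, and it shows that $Z_i$ is constant. ∎

## 6 Concluding remarks

We have shown that formula (2.6) exhausts the nondegenerate nonresonant solutions of the lpmKP equation on commutative algebraic groups. The curve, the marked points and the determinant structure are all consequences of the equation. Three problems remain.

The first is the resonant case, which our proof does not cover. Every function $W=w_1(m_1)+w_2(m_2)+w_3(m_3)+w_0(|m|)$ solves (1.1), so a classification without (N1) and (N2) must allow arbitrary functions. We have not determined the weakest conditions under which Theorem 4.1 holds.

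The second is to bound $g$ and $N$ explicitly in terms of the degrees of the $Z_i$. The proof bounds the arithmetic genus of the completed curve $\operatorname{Spec}\mathcal C\cup\{P_0\}$ by $\dim H^0(X,\mathcal O(D'))$. However, $D'$ depends on the relative positions of the components of $\Delta$.

The third is an analogue for the discrete BKP equation, where curves with an involution are expected to appear.

## Appendix A. Compactification of the group

We prove Lemma 3.2 in four steps.

*Step 1: divisors on $G$.* The singular divisors generate a free $\mathbb Z[\Lambda]$-module. By Lemma 3.1 there is a divisor $B$ such that $C_n=\operatorname{div}_Gu_n-(S^n-1)B$ vanishes for $n\in\Lambda$. The identity $C_n+S^nC_{n'}=C_{n'}+S^{n'}C_n$ shows that every $C_{n'}$ is $\Lambda$-invariant, hence zero. In particular, $\operatorname{div}_Gp_i=(S_i-1)B$.

Fix a singular divisor $E$ with stabilizer $H\subset\mathbb Z^3$. Let $\bar n$ be the image of $n$ in $(\mathbb Z^3/H)\otimes\mathbb Q$. For $f\in K^*$ put

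$$
\operatorname{tot}f=\sum_{n\in\mathbb Z^3/H}\operatorname{ord}_{S^nE}f,\qquad
\operatorname{mom}f=\sum_{n\in\mathbb Z^3/H}(\operatorname{ord}_{S^nE}f)\,\bar n.
$$

Then $\operatorname{tot}p_i=0$ and $\operatorname{mom}(S_if/f)=(\operatorname{tot}f)\,\bar e_i$. Lemma 2.1 gives

$$
(\operatorname{tot}q_{23})\,\bar e_1=(\operatorname{tot}q_{31})\,\bar e_2=(\operatorname{tot}q_{12})\,\bar e_3.
$$

By (N2), the $\bar e_i$ are nonzero and span a space of dimension at least two. Hence $\operatorname{tot}q_{ij}=0$.

In the rational case, it follows that each $p_i$ and $q_{ij}$ is a constant times a product of ratios of translates of polynomials. It is then a nonzero constant on the plane at infinity, and $X=\mathbb P^3$ has the required properties. From now on we are in the dense case.

*Step 2: construction of $X$.* By Chevalley's structure theorem [11], $G_0=\ker\pi$ is isomorphic to $(\mathbb C^*)^r\times\mathbb C^s$. The bundle $X'=G\times^{G_0}(\mathbb P^1)^{r+s}$ over $A$ is a smooth projective equivariant compactification of $G$.

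Let $\mathcal I$ be the sum of the ideal sheaves of all $G$-translates of $\Delta\subset X'$. It is $G$-invariant and trivial on $G$. Functorial principalization [4, Ch. 3] gives an equivariant projective birational morphism $X\to X'$, an isomorphism over $G$, with $X$ smooth and $\mathcal I\mathcal O_X=\mathcal O(-F_0)$ invertible.

Subtract $F_0$ from the pullback of $\Delta$. The result is an effective divisor whose $G$-translates have no common point. So it contains no orbit. In particular it has no boundary component, and it is the closure of $\Delta$ in $X$. This proves (b).

The variety $X$ is birational over $A$ to $A\times\mathbb P^{r+s}$. This gives (c), and also $\operatorname{Pic}^0X=\pi^*\operatorname{Pic}^0A$.

*Step 3: the boundary parts coincide.* Let $f$ be one of the $p_i$ or $q_{ij}$, and let $\partial f$ be the part of $\operatorname{div}f$ supported on $X\setminus G$. Translates of a divisor are algebraically equivalent. By Step 1, $\partial f$ is therefore algebraically trivial, so $\mathcal O(\partial f)$ is pulled back from $A$.

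The canonical section $s_f$ of $\mathcal O(\partial f)$ has no zeros or poles on $G$. On each coset of $G_0$ it is thus a constant times a character $\chi_f$ of $G_0$. By continuity, $\chi_f$ does not depend on the coset.

Let $\gamma:\mathbb C^*\to G_0$ be a cocharacter. The curve $x\mapsto z+\gamma(x)$ extends to a map $\mathbb P^1\to X$. By (b), its two endpoints avoid $\Delta$ for general $z\in G$. So the pullback of $f$ has orders $\langle\chi_f,\gamma\rangle$ and $-\langle\chi_f,\gamma\rangle$ at these endpoints.

In the relation $p_i-p_j=q_{ij}$, the least order is attained at least twice at each endpoint. Both the minimum and the maximum of the three numbers $\langle\chi_f,\gamma\rangle$ are then attained twice, so the three are equal. Hence all the $\chi_f$ coincide.

Each quotient $s_f/s_{f'}$ therefore descends to a nowhere vanishing section on $A$. So all the divisors $\partial f$ equal one divisor $\partial$.

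*Step 4: the boundary part vanishes.* We now have $\operatorname{div}(p_i/p_j)=(S_i-S_j)B$ on $X$. So the class of $\mathcal O(B)$ is invariant under $\Lambda$, and by (N1) under $G$.

Lifts of translations to $\mathcal O(B)$ commute. Indeed, their commutator is a bimultiplicative morphism $G\times G\to\mathbb C^*$, and it is trivial because $G$ is connected and its character group is discrete.

Let $b$ be the canonical section of $\mathcal O(B)$. For suitable lifts we have $p_i=\chi\,S_ib/b$, where $\chi\in K^*$ is independent of $i$ and has divisor $\partial$. Equation (2.2) becomes $S_i\chi=S_j\chi$. By (N1), $\chi$ is constant. Hence $\partial=0$, which proves (a). ∎

## Appendix B. Riemann theta function associated with the spectral data

Let $\theta$, $\mathcal A$ and $\vec K$ be the theta function, Abel map and vector of Riemann constants of $\mathcal R$. We use Riemann's theorem [3]: if $\mathcal D_0$ is a nonspecial effective divisor of degree $g$, then $\theta(\mathcal A(P)-\mathcal A(\mathcal D_0)-\vec K)$ has zero divisor $\mathcal D_0$. For $g=0$ put $\theta=1$.

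Let $\omega[P,Q]$ be the differential with zero $a$-periods and with simple poles of residues $+1$ at $P$ and $-1$ at $Q$. Its $b$-periods are $2\pi\sqrt{-1}\,(\mathcal A(P)-\mathcal A(Q))$.

For regular data, $\dim L_n=N+1$. A linear system has only finitely many inflection points. So for very general $Q',Q''\in\mathcal R$, the following holds for all $n$ and all $0\le j\le N$. The functions in $L_n$ that vanish on $jQ'+(N-j)Q''$ form a line, and its nonzero elements have order exactly $j$ at $Q'$. Generators of these $N+1$ lines form a basis of $L_n$, and their residual divisors of degree $g$ are nonspecial.

Let $\rho$ generate the line with $n=0$ and $j=0$, and write $\operatorname{div}\rho=\mathcal D_0+NQ''-\mathcal D$. Put

$$
\vec z=-\mathcal A(\mathcal D_0)-\vec K,\qquad \vec\Omega_i=\mathcal A(P_i)-\mathcal A(P_0),\qquad \vec\Omega=\mathcal A(Q')-\mathcal A(Q'').
$$

Comparing monodromies and divisors shows that the generators may be taken to be

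$$
\Phi_{n,j}(P)=\rho(P)\,\frac{\theta\big(\mathcal A(P)+\vec z+\sum_in_i\vec\Omega_i+j\vec\Omega\big)}{\theta(\mathcal A(P)+\vec z)}\,
\exp\int^P\Big(\sum_in_i\,\omega[P_i,P_0]+j\,\omega[Q',Q'']\Big), \tag{B.1}
$$

where the integral and $\mathcal A(P)$ use the same path.

If $N=0$ and $\lambda_0$ is evaluation at a point $Q$, formula (2.6) becomes

$$
W(m)=\ln\frac{\theta\big(\sum_im_i\vec\Omega_i-\vec z-\mathcal A(Q)\big)}{\theta\big(\sum_im_i\vec\Omega_i-\vec z-\mathcal A(P_0)\big)}+\text{an affine function of }m.
$$

The solution of [16] is the case of a hyperelliptic curve. In the notation used there, $P_0=\infty_-$, $Q=\mathfrak o_-$, and $P_i$ is the hyperelliptic conjugate of $\mathfrak p(\beta_i^2)$.
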